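\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\g}{\bar g}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ngr}{\nabla^{\bar g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[Bounded one-forms and critical potentials]{Recovery of bounded one-forms and critical potentials in anisotropic wave equations}
\author{Claude}
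\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the wave equation with a time-dependent one-form $\A$ and potential $q$ on a simple manifold of dimension $n$. The coefficients are unknown in the region where every light ray reaches the lateral boundary at both ends. For $n\ge3$ and $q\in L^1_tL^n_x$, we prove that the Dirichlet to Neumann map determines $\A\in L^1_tL^\infty_x$ up to gauge, and that it determines the pair $(\A,q)$ up to gauge if $\A\in L^2_tL^\infty_x$. Nothing is assumed about the continuity, the derivatives or the divergence of $\A$. For $n=2$ the same holds if $\A$ has a quarter of a spatial derivative in $L^2$. The potential is recovered from a semiclassical trace of the scattering operator.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix $T>0$ and a smooth compact Riemannian manifold $(M,g)$ of dimension $n\ge2$ that is \emph{simple}: it is simply connected, has strictly convex boundary and has no conjugate points. Put $\M=(0,T)\times M$, $\Sigma=(0,T)\times\pd M$, $\g=-dt^2+g$ and $\Box=-\Delta_{\g}=\pd_t^2-\Delta_g$. We write $\bar d$ for the exterior derivative in space-time and $L^rX$ for the mixed norm space $L^r(0,T;X)$. Two exponents are fixed throughout:
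\[
p=n,\quad\sigma=0\quad\text{if }n\ge3,\qquad\qquad p>2,\quad\sigma=\tfrac14\quad\text{if }n=2.
\]
Let $\A=b\,dt+A$ be a one-form and $q$ a function, both complex valued, with
\begin{equation}\label{reg}
\A\in L^1L^\infty,\qquad q\in L^1L^p.
\end{equation}
For $f\in H^1(\Sigma)$ with $f|_{t=0}=0$, the problem
\begin{equation}\label{ibvp}
\begin{cases}
L_{\A,q}u:=\Box u+\A\ngr u+qu=0&\text{on }\M,\\
u=f&\text{on }\Sigma,\\
u=\pd_tu=0&\text{at }t=0
\end{cases}
\end{equation}
has a unique solution in $\mathscr X=C([0,T];H^1(M))\cap C^1([0,T];L^2(M))$, see Section~\ref{s:direct}. The Dirichlet to Neumann (DN) map is
\[
\Lambda_{\A,q}f=\pd_\nu u|_\Sigma\in L^2(\Sigma),
\]
where $\nu$ is the outward unit normal. It is customary to subtract $\frac12(\A\nu)f$, but our one-forms have no boundary values. Theorems~\ref{t1} and~\ref{t3} cover that convention as well.

\subsection{Main results}
Let $\ell(x)=\max_{y\in\pd M}\operatorname{dist}(x,y)$ and
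\[
\E=\{(t,x)\in\M:\ \ell(x)<t<T-\ell(x)\}.
\]
In all three theorems, $(\A_1,q_1)$ and $(\A_2,q_2)$ satisfy \eqref{reg} and
\begin{equation}\label{support}
\supp(\A_1-\A_2)\cup\supp(q_1-q_2)\subset\E.
\end{equation}
We write $L_j$ and $\Lambda_j$ for the corresponding operators and DN maps, and
\[
\G(\A,\psi)=\tfrac12\Delta_{\g}\psi-\tfrac12\A\ngr\psi-\tfrac14\langle\ngr\psi,\ngr\psi\rangle_{\g}.
\]

\begin{thm}\label{t1}
If $n=2$, assume that $\A_1-\A_2$ is continuous or belongs to $L^1H^{1/4}$. Suppose that $\Lambda_1=\Lambda_2$, or more generally that $\Lambda_1-\Lambda_2$ is multiplication by a function in $L^\infty(\Sigma)$. Then $\A_1=\A_2+\bar d\psi$ for a continuous function $\psi$ with $\supp\psi\subset\E$ and $\psi|_\Sigma=0$.
\end{thm}

\begin{thm}\label{t2}
Let $\A_1,\A_2\in L^2L^\infty$. If $n=2$, assume also that $\A_1,\A_2\in L^2H^{1/4}$. Then $\Lambda_1=\Lambda_2$ if and only if
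\begin{equation}\label{gauge}
\A_1=\A_2+\bar d\psi,\qquad q_1=q_2+\G(\A_2,\psi)
\end{equation}
for some $\psi\in H^1(\M)$ with $\supp\psi\subset\E$, $\Box\psi\in L^1L^p$ and $\psi=\pd_\nu\psi=0$ on $\Sigma$. In particular, if $\Lambda_1=\Lambda_2$ and $q_1=q_2$, then $\A_1=\A_2$.
\end{thm}

The normal derivative of $\psi$ is understood in the weak sense \eqref{green}. For the customary normalization of the DN map we have the following statement, which needs no Sobolev regularity when $n=2$.

\begin{thm}\label{t3}
Let $n\ge2$ and $\A_1,\A_2\in L^2L^\infty$. Suppose that $\A_1-\A_2$ is continuous and has divergence in $L^1L^p$. If $\Lambda_1-\Lambda_2=\frac12(\A_1-\A_2)\nu$, then \eqref{gauge} holds for some $\psi\in C^1(\overline\M)$ with $\supp\psi\subset\E$ and $\psi|_\Sigma=0$.
\end{thm}

The proofs end with the inversion of a light ray transform. Let $M_1$ be a slightly larger simple manifold containing $M$ in its interior $M_1^\circ$, and let $\gamma(\cdot;x,v)$ be the unit speed geodesic with initial data $(x,v)$. The light rays of $\R\times M_1$ are the curves $\beta(r)=(s+r,\gamma(r;y,v))$ with $s\in\R$, $y\in\pd M_1$ and $v$ pointing inwards. We set
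\[
\LL\A(s,y,v)=\int\A\dot\beta\,dr,\qquad
\mathcal NF(t,x)=\int_{S_xM_1}\int F(t+r,\gamma(r;x,v))\,dr\,dv,
\]
where $r$ runs over the maximal geodesic in $M_1$. Thus $\mathcal N$ is the normal operator of the scalar light ray transform.

\begin{prop}\label{lightray}
\begin{itemize}
\item[(i)] Let $Q$ be a compactly supported distribution on $\R\times M_1^\circ$. If $\langle Q,\mathcal N(t^kf)\rangle=0$ for all integers $k\ge0$ and all $f\in C_c^\infty(M_1^\circ)$, then $Q=0$.
\item[(ii)] Let $\A=b\,dt+A\in L^1L^\infty$ have compact support in $\M$, and extend it by zero. If $n=2$, assume that $\A$ is continuous on $\M$ or belongs to $L^1H^{1/4}$. If $\LL\A\in4\pi i\mathbb Z$ almost everywhere, then $\A=\bar d\psi$ on $\R\times M_1$, where
$\psi=\int_{-\infty}^tb\,dt'=-\int_t^\infty b\,dt'$ is continuous.
\end{itemize}
\end{prop}

\subsection{Previous literature}
Coefficients that are independent of time, or analytic in time, can be recovered by the Boundary Control method \cite{Be,Es}. For general time dependence, the reduction to the light ray transform goes back to \cite{St}. It was developed for damping terms in \cite{Ki} and on manifolds in \cite{KO,SY}. Unbounded potentials in Euclidean domains, without a first order term, were treated in \cite{HK}. In \cite{FIKO}, a $C^1$ one-form and a continuous potential are recovered whenever the geodesic ray transform is invertible. The more recent methods of \cite{AFO,ORS} apply to Lorentzian metrics that are not products, and concern smooth coefficients.

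The closest work is that of Feizmohammadi and Kian \cite{FK}. To our knowledge it has the weakest regularity assumptions available for the present problem. On a simple manifold, and under \eqref{support} with a subset of our $\E$, it recovers $\A$ up to gauge provided that
\[
\A_j\in C(\overline\M)\cap W^{1,1}(0,T;L^2(M)),\qquad \operatorname{div}_{\g}\A_j,\ q_j\in L^{p_1}L^p,\qquad p_1>1.
\]
To recover $q$ it assumes further that $q_1-q_2$ and $\operatorname{div}_{\g}(\A_1-\A_2)$ lie in $L^{p_1}L^\infty$. Theorems~\ref{t1} and~\ref{t3} contain both results and remove this further assumption. For $n\ge3$, Theorems~\ref{t1} and~\ref{t2} also dispense with the continuity, the time derivative and the divergence of $\A_j$. Rough convection terms in elliptic and parabolic equations are studied in \cite{KU,CK}.

\subsection{Comments about the results}
For $n\ge3$, the norms in \eqref{reg} are invariant under the scaling of the wave equation, and they are what the energy estimate needs in order to define the DN map. Square integrability in time, assumed in Theorem~\ref{t2}, gives a meaning to the quadratic terms in \eqref{gauge}.

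There are three difficulties at this regularity. First, geometric optics determines $\LL(\A_1-\A_2)$ only modulo $4\pi i$, and continuity is not available to remove the ambiguity. Second, the remainders of individual solutions are too large to be multiplied by an unbounded potential. We therefore take a trace over about $h^{-n}$ solutions of frequency $h^{-1}$ and use Cwikel's singular value estimate. Third, once $\A_1-\A_2=\bar d\psi$ is known, the remaining unknown $q_1-q_2-\G(\A_2,\psi)$ is only a distribution. Its light ray transform enters the normalized trace at order $h$. We show that the propagator commutes with semiclassical cutoffs up to $o(h^{1/2})$ in the normalized Hilbert--Schmidt norm, and we arrange the errors so that this gain occurs twice.

Averaging over solutions in order to reach a distributional potential is an idea of Haberman and Tataru \cite{HT}. Our Hilbert--Schmidt bounds are wave analogues of velocity averaging \cite{GLPS} and of the density matrix estimates in \cite{LS,CHP}, and are related to the bilinear estimates in \cite{KM}. The inversion by moments in time comes from \cite{FIKO}, and the use of mollified amplitudes follows \cite{FK}.

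We do not know whether the condition $H^{1/4}$ can be removed when $n=2$. Nor do we remove simplicity or the support condition.

\subsection{Outline of the paper}
Section~\ref{s:prelim} treats the direct problem and introduces the scattering operator and the normalized trace. Section~\ref{s:go} contains the geometric optics argument, and Section~\ref{s:av} the averaging estimates. The theorems are proved in Section~\ref{s:red}, and Proposition~\ref{lightray} in Section~\ref{s:inv}.

\section{Preliminaries}\label{s:prelim}
\subsection{Direct problem and gauge invariance}\label{s:direct}
By \cite{LLT}, the solution of $\Box u=F$ with Dirichlet data $f$ and zero initial data satisfies
\begin{equation}\label{energy}
\|u\|_{\mathscr X}+\|\pd_\nu u\|_{L^2(\Sigma)}\lesssim\|F\|_{L^1L^2}+\|f\|_{H^1(\Sigma)}.
\end{equation}
By \eqref{reg} and Sobolev embedding, the map $(u,\pd_tu)\mapsto\A\ngr u+qu$ from $H^1\times L^2$ to $L^2$ has a norm that is integrable in $t$. Picard iteration then gives existence, uniqueness and \eqref{energy} for $L_{\A,q}u=F$.

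\begin{lem}\label{l:gauge}
Let $\A\in L^2L^\infty$ and $q\in L^1L^p$. Let $\psi\in H^1(\M)$ vanish on $\Sigma$ and near $t=0,T$, with $\bar d\psi\in L^2L^\infty$ and $\Box\psi\in L^1L^p$. Suppose that a function $\pd_\nu\psi\in L^\infty(\Sigma)$ satisfies
\begin{equation}\label{green}
\int_\M\langle\bar d\psi,\bar d\eta\rangle_{\g}=\int_\M\eta\,\Box\psi+\int_\Sigma\eta\,\pd_\nu\psi,\qquad\eta\in C^\infty(\overline\M).
\end{equation}
Then $\Lambda_{\A+\bar d\psi,\,q+\G(\A,\psi)}=\Lambda_{\A,q}+\frac12\pd_\nu\psi$.
\end{lem}
\begin{proof}
The function $\psi$ is bounded and $H^1(\M)\subset L^\infty L^2$. Hence \eqref{green} extends to $\eta\in H^1(\M)$, and multiplication by $e^{\psi/2}$ preserves $H^1(\M)$. Let $u$ solve \eqref{ibvp} and put $v=e^{\psi/2}u$. For smooth $\eta$ vanishing near $t=T$,
\[
\langle\bar dv,\bar d\eta\rangle=\langle\bar du,\bar d(e^{\psi/2}\eta)\rangle+\tfrac12\langle\bar d\psi,\bar d(v\eta)\rangle-\eta\langle\bar d\psi,\bar dv\rangle+\tfrac14\eta v\langle\bar d\psi,\bar d\psi\rangle.
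\]
Integrate, using Green's formula for $u$ and \eqref{green}. This shows that $v$ is a weak solution of the transformed problem, with $\Box v\in L^1L^2$ and with Neumann data $\pd_\nu u+\frac12f\pd_\nu\psi$. Weak solutions of the Dirichlet problem for $\Box$ are unique, so $v\in\mathscr X$.
\end{proof}

\subsection{The scattering operator}\label{s:scat}
Since $\pd M$ is strictly convex, we can attach a collar $\pd M\times[0,T+2]$ with metric $dr^2+g_r$, $\pd_rg_r>0$. We embed the result in a closed manifold $(N,g)$ and extend all coefficients by zero. The function $r$ is convex along geodesics in the collar. So a geodesic that leaves $M$, or $M_1=M\cup\{r\le r_1\}$ with $r_1$ small, does not return within time $T$.

For some $\ep_0>0$, the supports in \eqref{support} lie in the compact set
\[
\K=\{(t,x)\in\M:\ \ell(x)+\ep_0\le t\le T-\ell(x)-\ep_0\}.
\]
Geodesics of $M$ are minimizing, so a light ray $(t,\gamma(t))$ that meets $\K$ has $\gamma(0),\gamma(T)\notin M$. By compactness we may choose $r_1$ so that $M_1$ is simple and
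\begin{equation}\label{good}
\gamma(0),\gamma(T)\notin M_1\quad\text{for every light ray that meets }\K.
\end{equation}

\begin{lem}\label{l:ext}
Suppose that $\Lambda_1=\Lambda_2$. Let $L_ju_j=0$ on $(0,T)\times N$, where $u_1$ and $u_2$ have the same initial data in $H^1\times L^2$, supported in $N\setminus M$. Then $u_1=u_2$ on $[0,T]\times(N\setminus M)$.
\end{lem}
\begin{proof}
Approximate the initial data by smooth data supported in $N\setminus M$, and approximate $\Box u_1$ in $L^1L^2$ by elements of $C_c^\infty((0,T)\times N)$. Solving the free wave equation gives smooth functions $y_k$ that vanish near $\{0\}\times M$, converge to $u_1$ in energy norm, and satisfy $L_1y_k\to0$ in $L^1L^2$. Let $u_j^k$ solve \eqref{ibvp} for $L_j$ with $f=y_k|_\Sigma$. By \eqref{energy}, $u_1^k\to u_1$ in $\mathscr X$. Thus $u_1^k-u_2^k$ converges to the solution $w$ of $L_2w=(L_2-L_1)u_1$ on $\M$ with zero initial and Dirichlet data, and the Neumann data converge too. So $\pd_\nu w=0$. The zero extension of $w$ therefore solves the same equation on $(0,T)\times N$, whence $u_2=u_1-w$.
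\end{proof}

Let $\Omega=(1-\Delta_g)^{1/2}$ on $N$, with eigenvalues $\lambda_j$ and real orthonormal eigenfunctions $e_j$. Put $L_0=\pd_t^2+\Omega^2$ and $U(t)=\diag(e^{it\Omega},e^{-it\Omega})$. For the vector $\mathbf u=(u_+,u_-)\in L^2(N)^2$, where $u_\pm=\pd_tu\pm i\Omega u$, the equation $L_{\A,q}u=0$ reads
\[
\pd_t\mathbf u=\big(\diag(i\Omega,-i\Omega)+B(t)\big)\mathbf u,\qquad B=B_\A+B_{q-1}.
\]
The entries, indexed by signs $\epsilon,\epsilon'$, are
\[
(B_\A)_{\epsilon\epsilon'}=\tfrac12\big(b+i\epsilon'A\nabla^g\,\Omega^{-1}\big),\qquad
(B_q)_{\epsilon\epsilon'}=\tfrac{i\epsilon'}2\,q\,\Omega^{-1}.
\]
Fix smooth real vector fields $Z_a$ with $\langle du,dv\rangle_g=\sum_aZ_au\,Z_av$, and call $b$ and $A(Z_a)$ the components of $\A$. Each entry of $B_\A$ is a finite sum of terms $FC$, where $F$ is a component and $C\in\Psi^0$. Here $\Psi^m$ denotes the classical pseudodifferential operators of order $m$.

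For a family of operators $X(t)$ we write $\wt X(t)=U(-t)X(t)U(t)$. The propagator of the system is $U(t)V(t)$, where
\[
V'=\wt BV,\qquad V(0)=I,
\]
derivatives being taken in the strong sense. Since $\|B(t)\|$ is integrable, $V^{\pm1}$ are bounded and their derivatives have integrable norm. We call $S(\A,q)=V(T)$ the scattering operator.

\subsection{Normalized traces}
For small $h>0$ put
\[
\tr_hX=h^n\tr X,\qquad\|X\|_2=h^{n/2}\|X\|_{HS},
\]
so that $|\tr_hXY|\le\|X\|_2\|Y\|_2$. Implicit constants never depend on $h$. Integration by parts gives a bound that we use repeatedly. If $X_1,X_2$ and $\int\|X_i'\|\,dt$ are bounded, then
\begin{equation}\label{ibp}
\sup_t\Big\|\int_0^tX_1YX_2\,ds\Big\|_2\lesssim\sup_t\Big\|\int_0^tY\,ds\Big\|_2.
\end{equation}

Let $\Psi_h$ be the class of semiclassical pseudodifferential operators with compact microsupport in $T^*N\setminus0$, see \cite{Z}. It is stable under composition with $\Psi^0$ and under commutation with $\Psi^1$. By Egorov's theorem it is also stable under conjugation by $e^{it\Omega}$. For $\Theta\in\Psi_h$ we have
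\begin{equation}\label{hs}
\|f\Theta\|_2+\|\Theta f\|_2\lesssim\|f\|_{L^2(N)}.
\end{equation}
The letters $P,P_1$ denote cutoffs $\varphi(h\Omega)$ with real $\varphi\in C_c^\infty(0,\infty)$. A \emph{test operator} is a matrix $\Gamma=\diag(\Gamma_+,\Gamma_-)$ with $\Gamma_\pm\in\Psi_h$ and $P\Gamma=\Gamma P=\Gamma$ for some $P$. It has rank $O(h^{-n})$. Every $P$ is itself a test operator.

Let $s_k(X)$ be the singular values of $X$, and let $\|X\|_*=\sup_kk^{1/n}s_k(X)$. We use two classical estimates, transferred to $N$ by a partition of unity:
\begin{equation}\label{classical}
\|f\Omega^{-1}\|_*\lesssim\|f\|_{L^p},\qquad\qquad\|[C,f]\|\lesssim\|f\|_{W^{1,\infty}}\quad(C\in\Psi^1).
\end{equation}
The first is due to Cwikel \cite{Cw} for $n\ge3$ and to Birman and Solomyak \cite{BS} for $n=2$. The second is Calder\'on's commutator estimate, see \cite{Ca} and \cite[Section 3.6]{Ta}. If $\|K\|\lesssim1$ and $K$ has rank $O(h^{-n})$, then
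\begin{equation}\label{rank}
|\tr_hXK|\lesssim h\|X\|_*\|K\|_2^{2/3},\qquad\|XK\|_2+\|KX\|_2\lesssim h^{3/4}\|X\|_*.
\end{equation}
For the first bound, apply H\"older's inequality with exponents $3/2$ and $3$ to $\sum_{k\lesssim h^{-n}}s_k(X)s_k(K)$. For the second, use $h^n\sum_{k\lesssim h^{-n}}k^{-2/n}\lesssim h^2|\log h|$.

\begin{lem}\label{l:soft}
Under \eqref{reg}, every test operator $\Gamma$ satisfies, as $h\to0$,
\[
\sup_t\|[V^{\pm1}(t),\Gamma]\|_2\lesssim\sup_t\Big\|\int_0^t[\wt B_\A,\Gamma]\,ds\Big\|_2+h^{3/4}=o(1).
\]
\end{lem}
\begin{proof}
The inequality follows from $(V^{-1}\Gamma V)'=-V^{-1}[\wt B,\Gamma]V$ and from \eqref{ibp}, \eqref{classical} and \eqref{rank}. By \eqref{hs}, the integral is $O(\|\A\|_{L^1L^2})$, so by density it suffices to consider smooth $\A$. In that case the integral is $O(h)$. Indeed, the diagonal entries of the integrand are in $h\Psi_h$. The other entries have the form $e^{\pm2is\Omega}\Theta(s)$ with a smooth family $\Theta(s)\in\Psi_h$, and an integration by parts in $s$ gains the factor $\Omega^{-1}$.
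\end{proof}

\section{Geometric optics}\label{s:go}
\begin{prop}\label{p:go}
Assume \eqref{reg} and \eqref{support}, and let $\Lambda_1-\Lambda_2$ be multiplication by a bounded function. Then $\LL(\A_1-\A_2)\in4\pi i\mathbb Z$ almost everywhere.
\end{prop}
\begin{proof}
Put $\A=\A_1-\A_2$ and $q=q_1-q_2$. Fix $y\in\pd M_1$ and use polar normal coordinates $(r,v)$ about $y$, with volume element $J\,dr\,dv$. Let $\Phi=t-r$ and $\dot\beta=\pd_t+\pd_r$. Take test functions $\eta_1,\eta_2$ on the open set of those $(s,v)$ whose light ray avoids $\{0,T\}\times M$.

By mollification, choose smooth $\A_j^\ep$ supported away from $\pd M_1$, bounded in $L^1L^\infty$, and within $\ep$ of $\A_j$ in $L^1L^2$, all norms being taken on $\R\times M_1$. Integrating along light rays, define
\[
c_1=\frac{\eta_1(t-r,v)}{J^{1/2}}\exp\Big(\frac12\int_0^r\A_1^\ep\dot\beta\Big),\qquad
c_2=\frac{\eta_2(t-r,v)}{J^{1/2}}\exp\Big(-\frac12\int_0^r\A_2^\ep\dot\beta\Big).
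\]
On $\overline\M$ these functions are smooth, bounded uniformly in $\ep$, and zero near $t=0,T$. They solve the transport equations for $\Box+\A_1^\ep\ngr$ and for the transpose of $\Box+\A_2^\ep\ngr$, respectively. Below, $o(1)$ refers to $\lambda\to\infty$ with $\ep$ fixed, and the other constants are independent of $\ep$.

Let $u^0=(i\lambda)^{-1}e^{i\lambda\Phi}c_1$, and let $u_j$ solve \eqref{ibvp} for $L_j$ with $f=u^0|_\Sigma$. We have
\[
L_1u^0=e^{i\lambda\Phi}\big(c_1(\A_1^\ep-\A_1)\dot\beta+(i\lambda)^{-1}L_1c_1\big),
\]
so $\|u_1-u^0\|_{\mathscr X}\le C\ep+o(1)$. The difference $w=u_1-u_2$ has zero Dirichlet data and solves $L_2w=-(\A\ngr+q)u_1$. Hence $\|w\|_{\mathscr X}\le C+o(1)$, and
\[
\int_\M(L_2w)\,e^{-i\lambda\Phi}c_2=\int_\M c_1c_2\,\A\dot\beta+O(\ep)+o(1).
\]
On the left, replacing $\A_2$ by $\A_2^\ep$ costs $O(\ep)+o(1)$. Green's formula and the transport equation then turn the left side into
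\[
\int_\M e^{-i\lambda\Phi}wF_\ep-\int_\Sigma e^{-i\lambda\Phi}c_2\,\pd_\nu w,
\]
where $F_\ep\in L^1L^2$ does not depend on $\lambda$. The functions $w$ form a precompact subset of $C([0,T];L^2)$, so the first integral is $o(1)$ by the Riemann--Lebesgue lemma. The second is $O(\lambda^{-1})$ by the hypothesis on $\Lambda_1-\Lambda_2$.

Let $\lambda\to\infty$ and then $\ep\to0$. The exponentials are bounded and converge in measure, so
\[
0=\int\eta_1\eta_2\,\A\dot\beta\,\exp\Big(\frac12\int_0^r\A\dot\beta\Big)dr\,ds\,dv
=2\int\eta_1\eta_2\big(e^{\LL\A/2}-1\big)\,ds\,dv.
\]
This proves the claim for rays that avoid $\{0,T\}\times M$. By \eqref{good}, the other rays do not meet $\supp\A$.
\end{proof}

\section{Averaging estimates}\label{s:av}
All function spaces in this section are taken over $N$.

\subsection{Radial kernels}
Fix $s_0>0$ smaller than half the injectivity radius of $N$. Let $\mathcal B$ be the class of even functions $m(\kappa)$ whose Fourier transform is supported in $[-s_0,s_0]$. We also regard $m$ as the radial function $m(|\xi|)$ on $\R^n$, with inverse Fourier transform $\check m$. Membership in $\mathcal B$ is equivalent to $\check m$ being supported in the ball of radius $s_0$. Put $K_m(x,y)=\check m(\exp_x^{-1}y)$ and $m_j=(\kappa^{-1}\pd_\kappa)^jm\in\mathcal B$.

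Integrating the Hadamard parametrix for $\cos t\Omega$ \cite[Section 17.4]{H} against $\hat m(t)$ gives, for any $k$ and for $j_0$ large enough,
\begin{equation}\label{hadamard}
m(\Omega)(x,y)=\sum_{j\le j_0}\alpha_j(x,y)K_{m_j}(x,y)+r_m(x,y),\qquad
\|r_m\|_{C^k}\lesssim\sup_\kappa\frac{|m(\kappa)|}{\langle\kappa\rangle}.
\end{equation}
The functions $\alpha_j$ are smooth and independent of $m$, and $\alpha_0>0$. Recall also that multiplying a kernel by a function in $C^k(N\times N)$, with $k$ large, preserves bounds between given Sobolev spaces. This is seen by expanding that function in the products $e_i(x)e_j(y)$.

\begin{lem}\label{l:radial}
Let $|s|\le\frac12$, $m\in\mathcal B$ and $|m(\kappa)|\le\langle\kappa\rangle^{2s}$. Then $K_m$ defines an operator from $H^s$ to $H^{-s}$ whose norm is bounded independently of $m$.
\end{lem}
\begin{proof}
Bernstein's inequality gives $|m_j|\lesssim\langle\kappa\rangle^{2s-j}$. So each $m_j(\Omega)$ is bounded from $H^s$ to $H^{-s}$, and $K_{m_j}$ is bounded in $C^2$ for large $j$. Apply \eqref{hadamard} to $m_j$, solve for $K_{m_j}$, and use downward induction on $j$.
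\end{proof}

\begin{lem}\label{l:av}
For $F\in L^2(L^\infty\cap H^\sigma)$, the operators $I_\pm=\int_0^Te^{\mp it\Omega}F(t)e^{it\Omega}\,dt$ satisfy
\[
\|I_+P\|_2\lesssim\|F\|_{L^2H^{\sigma-1/2}}+h^{1/2}\|F\|_{L^2H^\sigma},\qquad
\|I_-P\|_2\lesssim h^{1/2}\|F\|_{L^2H^\sigma}.
\]
\end{lem}
\begin{proof}
The matrix entries of $I_\pm$ are $\langle\hat F(\pm\lambda_j-\lambda_k)e_k,e_j\rangle$, where $\hat F$ is the Fourier transform in time. We bound the value of each entry by its $H^1$ norm on a nearby frequency interval of fixed length, and note that $\hat F'$ is the transform of $-itF$. Let $\Pi_a=1_{[a,a+1)}(\Omega)$ for integers $a\ge0$, and let $\lambda$ be a large multiple of $h^{-1}$. By Plancherel's theorem it suffices to prove, uniformly in $l\in\mathbb Z$, that
\begin{equation}\label{cluster}
\sum_{\pm a-b=l,\ b\le\lambda}\|\Pi_af\Pi_b\|_{HS}^2\lesssim
\begin{cases}
\lambda^n\|f\|^2_{H^{\sigma-1/2}}+\lambda^{n-1}\|f\|^2_{H^\sigma}&\text{for the sign }+,\\
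\lambda^{n-1}\|f\|^2_{H^\sigma}&\text{for the sign }-.
\end{cases}
\end{equation}

Choose an even Schwartz function $\zeta\ge0$ with $\zeta\ge1$ on $[-1,1]$ and $\supp\hat\zeta\subset[-s_0/2,s_0/2]$. Put $\zeta^a(\kappa)=\zeta(\kappa-a)+\zeta(\kappa+a)$. Since $\Pi_a\le\zeta^a(\Omega)$,
\[
\|\Pi_af\Pi_b\|_{HS}^2\le\iint\overline{f(x)}f(y)\,\zeta^a(\Omega)(x,y)\,\zeta^b(\Omega)(x,y)\,dx\,dy.
\]
Insert \eqref{hadamard} in both factors. The operators $\zeta^a(\Omega)$ are uniformly bounded, so the terms with a remainder contribute $O(\lambda)\|f\|_{L^2}^2$ to \eqref{cluster}. The other terms give the kernels $\alpha_i\alpha_jK_m$, where $m=(2\pi)^{-n}\sum_{a,b}\zeta^a_i*\zeta^b_j$ and the convolution is in $\R^n$. For $\kappa\ge0$, the function $\zeta^a_i(\kappa)$ decays rapidly in $|\kappa-a|$, uniformly in $a$. Hence
\begin{equation}\label{conv}
|m(\xi)|\lesssim\int_{\R^n}\big\langle\pm|\xi-\eta|-|\eta|-l\big\rangle^{-2}\langle\eta/\lambda\rangle^{-n-1}\,d\eta.
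\end{equation}

Put $\kappa=|\xi|$, $u=|\xi-\eta|+|\eta|$ and $w=|\xi-\eta|-|\eta|$. The distance from $\eta$ to the axis $\R\xi$ is $\varrho=(2\kappa)^{-1}\sqrt{(u^2-\kappa^2)(\kappa^2-w^2)}\le|\eta|$. After integrating over rotations about this axis,
\[
d\eta=c_n\kappa^{-1}\varrho^{n-3}(u^2-w^2)\,du\,dw.
\]
On $\{|\eta|\le\lambda\}$ we have $\kappa\le u\le\kappa+2\lambda$ and $\max(-\kappa,\kappa-2\lambda)\le w\le\kappa$, and there
\[
d\eta\lesssim\frac{\lambda^{n-2}u}{\kappa}\,du\,dw\quad(n\ge3),\qquad
d\eta\lesssim\frac{\lambda u\,du\,dw}{\sqrt{(u^2-\kappa^2)(\kappa^2-w^2)}}\quad(n=2).
\]
We integrate with $w$ restricted to a unit interval for the sign $+$, and with $u$ restricted to a unit interval for the sign $-$. Summing over these intervals and over dyadic multiples of $\lambda$ in \eqref{conv} gives, respectively,
\[
|m|\lesssim\lambda^{n-1}(\lambda+\kappa)\langle\kappa\rangle^{2\sigma-1},\qquad\qquad|m|\lesssim\lambda^{n-1}\langle\kappa\rangle^{2\sigma}.
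\]
In the first case, write $m=m\theta+m(1-\theta)$ with $\theta=\zeta(\kappa/\lambda)/\zeta(0)$. Both parts are in $\mathcal B$. The first is $O(\lambda^n\langle\kappa\rangle^{2\sigma-1})$ and the second is $O(\lambda^{n-1}\langle\kappa\rangle^{2\sigma})$. Lemma~\ref{l:radial} now yields \eqref{cluster}.
\end{proof}

\subsection{Commutators}
\begin{lem}\label{l:comm}
Let $C,C'\in\Psi^0$, let $\Theta(t)$ be a smooth family in $\Psi_h$, and let $F\in L^2(L^\infty\cap H^\sigma)$. Then each of the operators
\[
\int_0^te^{\pm is\Omega}CF\Theta e^{\pm is\Omega}ds,\quad
\int_0^te^{\pm is\Omega}\Theta FCe^{\pm is\Omega}ds,\quad
\int_0^te^{\mp is\Omega}C[F,\Theta]C'e^{\pm is\Omega}ds
\]
has norm $\|\cdot\|_2\lesssim h^{1/2}\|F\|_{L^2H^\sigma}$, uniformly in $t\in[0,T]$.
\end{lem}
\begin{proof}
Lemma~\ref{l:av} applies to $1_{[0,t]}F$. By complex conjugation it also holds with $-\Omega$ in the exponentials. We have $\Theta=P\Theta+O(h^\infty)$ for a suitable $P$, and the conjugates of $C$ and $\Theta(s)$ by $e^{\pm is\Omega}$ have bounded derivatives. By \eqref{ibp}, both estimates of Lemma~\ref{l:av} therefore hold with $CF\Theta$ in place of $F$ and with $P$ omitted. This bounds the first operator. The second follows by taking adjoints.

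For the third, \eqref{ibp} allows us to take $C=C'=I$. Modulo $O(h^\infty)$ we have $[F,\Theta]=[F,\Theta]P+\Theta[F,P]$. Up to adjoints, it thus suffices to treat $[\Theta_1,F]\Theta_2$ with smooth families $\Theta_i\in\Psi_h$. After a partition of unity, and modulo $O(h^\infty)$, the operator $\Theta_1$ is given in a chart by
\[
\Theta_1u(x)=\int_{|hw|\le\delta}a(t,x,w;h)\,u(x+hw)\,dw.
\]
Here $\delta$ is small, and $a$ is compactly supported in $x$ and Schwartz in $w$, uniformly in $h$. Let $\eta$ be a cutoff in the chart that equals one on the $x$-support of $a$. Then
\[
[\Theta_1,F]\Theta_2=\int_{|hw|\le\delta}F_w\Theta_w\,dw,
\]
where
\[
F_w=\eta(x)\big(F(t,x+hw)-F(t,x)\big),\qquad\Theta_wu(x)=a(t,x,w;h)(\Theta_2u)(x+hw).
\]
The seminorms of $\Theta_w\in\Psi_h$ decay rapidly in $w$. Moreover,
\[
\|F_w\|_{H^{\sigma-1/2}}\lesssim|hw|^{1/2}\|F\|_{H^\sigma},\qquad\|F_w\|_{H^\sigma}\lesssim\|F\|_{H^\sigma}.
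\]
Apply the estimate for $I_+$ to $F_w\Theta_w$ and integrate in $w$.
\end{proof}

Call $\chi$ a \emph{gauge function} if it has compact support in $(0,T)\times N$ and $\bar d\chi\in L^2(L^\infty\cap H^\sigma)$. Such a function is bounded. We put $|\chi|_\sigma=\|\bar d\chi\|_{L^2H^\sigma}$.

\begin{prop}\label{p:comm}
\begin{itemize}
\item[(i)] If $\A\in L^2(L^\infty\cap H^\sigma)$, $q\in L^1L^p$ and $\Gamma$ is a test operator, then
\[
\sup_t\Big\|\int_0^t[\wt B_\A,\Gamma]\,ds\Big\|_2\lesssim h^{1/2}\|\A\|_{L^2H^\sigma},\qquad
\sup_t\|[V^{\pm1}(t),\Gamma]\|_2=o(h^{1/2}).
\]
\item[(ii)] If $\chi$ is a gauge function, then $\wt B_{\bar d\chi}=\frac12\wt\chi\,'+\wt D$, where $\|D(t)\|$ is integrable and
\[
\sup_t\Big\|\int_0^t\wt DP\,ds\Big\|_2+\sup_t\Big\|\int_0^tP\wt D\,ds\Big\|_2\lesssim h^{1/2}|\chi|_\sigma.
\]
\end{itemize}
\end{prop}
\begin{proof}
(i) Put $\Gamma_\epsilon(t)=e^{i\epsilon t\Omega}\Gamma_\epsilon e^{-i\epsilon t\Omega}$. The entries of $[\wt B_\A,\Gamma]$ are sums of terms
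\[
e^{-i\epsilon t\Omega}\big(FC\Gamma_{\epsilon'}(t)-\Gamma_\epsilon(t)FC\big)e^{i\epsilon't\Omega}.
\]
For $\epsilon\ne\epsilon'$, use the first two bounds of Lemma~\ref{l:comm}. For $\epsilon=\epsilon'$, the middle factor is $F[C,\Gamma_\epsilon(t)]+[F,\Gamma_\epsilon(t)]C$. The first term is $O(h\|F\|_{L^2})$ by \eqref{hs}, and the third bound of Lemma~\ref{l:comm} applies to the other. This proves the first estimate. Its left side is $O(h)$ for smooth $\A$, and hence $o(h^{1/2})$ in general by density. Lemma~\ref{l:soft} gives the second estimate.

(ii) The off-diagonal entries of $D$ are those of $B_{\bar d\chi}$, and Lemma~\ref{l:comm} applies to them directly. Put $F_a=Z_a\chi$ and $X=\sum F_aZ_a$. The diagonal entries are
\[
\pm\tfrac i2\big(X\Omega^{-1}+[\Omega,\chi]\big),
\]
so $\|D(t)\|$ is integrable by \eqref{classical}. Since $[\Delta_g,\chi]=X-X^t$, where $X^t$ is the transpose, in the basis $(e_j)$ we have $[\Omega,\chi]_{jk}=(X^t-X)_{jk}/(\lambda_j+\lambda_k)$. Therefore
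\[
\big(X\Omega^{-1}+[\Omega,\chi]\big)_{jk}=\frac{\lambda_j}{\lambda_j+\lambda_k}\big(X\Omega^{-1}+\Omega^{-1}X^t\big)_{jk}.
\]
Multiplying the entries by $\lambda_j/(\lambda_j+\lambda_k)$ does not increase Hilbert--Schmidt norms, and it commutes with multiplication by functions of $\Omega$ on either side. So it suffices to estimate
\[
X\Omega^{-1}+\Omega^{-1}X^t=\sum_a\Big([F_a,C_a]+(C_a+C_a^t)F_a\Big),\qquad C_a=Z_a\Omega^{-1}.
\]
The commutators are covered by Lemma~\ref{l:comm}, because $[F,C]P=[F,CP]-C[F,P]$ and $P[F,C]=[F,PC]-[F,P]C$. For the other terms, note that $C_a+C_a^t\in\Psi^{-1}$. With $P$ on the left they are $O(h\|F_a\|_{L^2})$. With $P$ on the right, we use
\[
\|\Omega^{-1}FP\|_2\lesssim\|1_{[0,h^{-1/2}]}(\Omega)F\|_2+h^{1/2}\|FP\|_2\lesssim h^{1/2}\|F\|_{L^2},
\]
which follows from the Weyl bound $\sum_{\lambda_j\le\lambda}e_j(x)^2\lesssim\lambda^n$.
\end{proof}

\subsection{The second Born term}\label{s:born}
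One iterated integral needs a separate argument. We begin with an estimate for the retarded inverse $G$ of $L_0$.

\begin{lem}\label{l:cgo}
Let $r$ be smooth on a closed ball $O\subset N$, with $|\nabla r|=1$, and let $\Phi=t+r$. Let $\chi\in C^\infty((-\infty,\delta]\times N)$ vanish for $t\le0$ and be supported over $O$, at distance greater than $2\delta$ from $\pd O$. Then, for smooth $\varphi$ supported in a fixed bounded interval,
\[
\Big\|\int\varphi(\varrho)\,e^{-i\varrho\Phi/h}G\big(e^{i\varrho\Phi/h}L_0\chi\big)\,d\varrho\Big\|_{H^1((0,\delta/2)\times O)}
\lesssim\|\varphi\|_{C^3}\|\chi\|_{H^1((0,\delta)\times O)}.
\]
\end{lem}
\begin{proof}
We have $e^{-\tau\Phi}L_0e^{\tau\Phi}=L_0+\tau\T$, where $\T=2\pd_t+Z$ and the operator $Z=-2\nabla r\cdot\nabla-\Delta_gr$ is skew-symmetric. Let $\re\tau>0$ and $\mu=|\tau|/\re\tau$.

Let $y$ be smooth, supported over the interior of $O$, and zero for $t\le0$. With inner products in $L^2(N)$,
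\[
\re\langle L_0y,\T y\rangle=E'+\re\langle\Omega^2y,Zy\rangle,\qquad
E=\tfrac14\|\T y\|^2+\|\Omega y\|^2-\tfrac14\|Zy\|^2.
\]
Let $\nabla^\perp y$ be the part of $\nabla y$ orthogonal to $\nabla r$. Integration by parts gives
\begin{align*}
E&=\tfrac14\|\T y\|^2+\|\nabla^\perp y\|^2+O(\|y\|^2),\\
\re\langle\Omega^2y,Zy\rangle&=-2\int\nabla^2r(\nabla y,\nabla\bar y)+O(\|y\|^2).
\end{align*}
The Hessian term involves only $\nabla^\perp y$, since $\nabla^2r(\nabla r,\cdot)=0$. Also $(\|y\|^2)'=\re\langle\T y,y\rangle$. So for large constants $C_0$ and $C_1$, the function $E_1=E+C_0\|y\|^2$ is nonnegative and $\re\langle L_0y,\T y\rangle\ge E_1'-C_1E_1$. Thus $\int_0^\delta e^{-C_1t}\re\langle L_0y,\T y\rangle\,dt\ge0$.

From now on, unmarked norms are in $L^2((0,\delta)\times O)$. The last inequality gives $\re\tau\,\|\T y\|\lesssim\|(L_0+\tau\T)y\|$, and hence
\begin{equation}\label{maxreg}
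\|L_0y\|\lesssim\mu\|(L_0+\tau\T)y\|.
\end{equation}
Reversing time and replacing $r$ by $-r$ gives the same bound for the transpose $L_0-\tau\T$, on functions that vanish near $t=\delta$.

Put $w_\tau=e^{-\tau\Phi}G(e^{\tau\Phi}L_0\chi)$. For a test function $f$ supported at distance greater than $\delta$ from $\pd O$, let $y$ be the advanced solution of $(L_0-\tau\T)y=f$. Then $\int w_\tau f=\int\chi L_0y$. By finite speed of propagation and the transposed form of \eqref{maxreg}, $\|w_\tau\|\lesssim\mu\|\chi\|$. As $\pd_t$ commutes with $L_0+\tau\T$, also $\|\pd_tw_\tau\|\lesssim\mu\|\pd_t\chi\|$.

Next multiply $(L_0+\tau\T)w_\tau=L_0\chi$ by $\bar\tau(\delta-t)\bar w_\tau$, integrate, and take real parts. The term containing $\T$ equals $|\tau|^2\|w_\tau\|^2\ge0$. Hence $a=\|(\delta-t)^{1/2}\nabla w_\tau\|$ satisfies
\[
a^2\lesssim\mu\big(\|w_\tau\|^2+\|\pd_tw_\tau\|^2+\|\chi\|_{H^1}^2+a\|\chi\|_{H^1}\big).
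\]
Altogether, $\|w_\tau\|_{H^1((0,\delta/2)\times O)}\lesssim\mu^2\|\chi\|_{H^1}$.

Thus the entire $H^1$-valued function $z\mapsto w_{z/h}$ is bounded by a multiple of $(|z|/\re z)^2\|\chi\|_{H^1}$ in the right half plane, uniformly in $h$. By Stokes' formula, as in \cite[Theorem 3.1.11]{H}, its restriction to the imaginary axis is locally uniformly bounded as a distribution of order three. This is the claim.
\end{proof}

For $a\in C_c^\infty(T^*N\setminus0)$, let $\Theta=P\operatorname{Op}_h(a)P$, where the symbol of $P$ equals one near $\supp a$. We shall use the test operator
\begin{equation}\label{Gamma}
\Gamma=2ih\diag(\Omega\Theta,-\Omega\Theta^t).
\end{equation}
Put $\iota f=(f,f)$ and $\pi(u_+,u_-)=(2i\Omega)^{-1}(u_+-u_-)$. For a free wave $u(t)=\pi U(t)\mathbf u$ we have
\begin{equation}\label{Bform}
(B_\A+B_q)U(t)\mathbf u=-\iota(\A\ngr u+qu)(t).
\end{equation}
Write $z=(t,x)$. Let $k_h(z,z')$ be the kernel of $h^{n-1}\pi U(t)\Gamma U(-t')\iota$, and let $\theta_h(z,z')$ be the kernel of $h^ne^{it\Omega}\Theta e^{-it'\Omega}$. Then
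\[
k_h(z,z')=\theta_h(z,z')+\theta_h(z',z).
\]
So $k_h$ is smooth and symmetric, and $L_0$ annihilates it in each variable. Let $\phi^t$ be the Hamiltonian flow of $|\xi|_g$. Egorov's theorem gives the following convergence in $C^\infty$:
\begin{equation}\label{rho}
\rho_h(z):=k_h(z,z)\longrightarrow\rho(z):=\frac2{(2\pi)^n}\int_{T_x^*N}a(\phi^t(x,\xi))\,d\xi.
\end{equation}
By \eqref{Bform} and the symmetry of $k_h$,
\begin{equation}\label{born1}
\frac1h\int_0^T\tr_h(\wt B_q\Gamma)\,dt=-\int q\rho_h,\qquad
\frac1h\int_0^T\tr_h(\wt B_\A\Gamma)\,dt=-\frac12\int\A\ngr\rho_h.
\end{equation}

\begin{prop}\label{p:born}
Let $\Gamma$ be given by \eqref{Gamma}, let $\chi$ be a gauge function, and let $\A\in L^2(L^\infty\cap H^\sigma)$. Then
\[
\mathcal J:=\frac1h\iint_{0<t'<t<T}\tr_h\big(\wt B_{\bar d\chi}(t)[\wt B_\A(t'),\Gamma]\big)\,dt'\,dt
\]
satisfies $|\mathcal J|\lesssim|\chi|_\sigma\|\A\|_{L^2H^\sigma}$.
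\end{prop}
\begin{proof}
For fixed $h$, the form $\mathcal J$ is continuous in the $L^2$ norms of $\bar d\chi$ and $\A$, by \eqref{hs}. So we may assume that $\chi$ and $\A$ are smooth and compactly supported. By a fixed partition of unity, we may also assume that their supports have small diameter.

If the support of $\chi$ precedes that of $\A$ in time, then $\mathcal J=0$. In the opposite order, $h\mathcal J=\tr_h(XY)$ with $X=\int_0^T\wt D\,dt$ and $Y=\int_0^T[\wt B_\A,\Gamma]\,dt$. Since $(1-P_1)Y(1-P_1)=0$ for a suitable $P_1$, Proposition~\ref{p:comm} gives the bound. It remains to treat supports that lie in a common short time interval.

Write $\mathcal D=\langle\bar d\chi,\bar d\,\cdot\,\rangle_{\g}$ and $\mathcal P=\A\ngr$. The kernel $G(z,z')$ is that of $1_{t>t'}\Omega^{-1}\sin((t-t')\Omega)=1_{t>t'}\pi U(t-t')\iota$. By \eqref{Bform} and the oddness of the sine,
\[
\mathcal J=\iint\big(\mathcal D_zG\;\mathcal P_{z'}k_h+\mathcal P_{z'}G\;\mathcal D_zk_h\big)\,dz\,dz'.
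\]
By finite speed of propagation, we may now assume that both supports lie in a small neighbourhood of one point. If one of $u,v$ is smooth and the other is a distribution, then
\[
2\int v\,\mathcal Du=\int uv\,\Box\chi+\int\chi(vL_0u-uL_0v).
\]
Apply this in the variable $z$ to $(u,v)=(G,\mathcal P_{z'}k_h)$ and to $(u,v)=(k_h,\mathcal P_{z'}G)$. The two diagonal terms that contain $\chi$ undifferentiated cancel, because $k_h$ is symmetric. We obtain
\[
2\mathcal J=\int\A\ngr w-\int\rho_h\,\A\ngr\chi,\qquad
w(z')=\int G(z,z')k_h(z,z')\Box\chi(z)\,dz.
\]
It suffices to show that $\|w\|_{H^1}\lesssim\|\chi\|_{H^1}$ near the supports.

Near a point $x_0\in N$, put $r_\omega(x)=\operatorname{dist}(x,\exp_{x_0}(-s_0\omega))$ for $\omega\in S_{x_0}N$, and let $\Phi_\omega=t+r_\omega$. We have $\nabla r_\omega(x_0)=\omega$, so $(r_\omega,\pd_\omega r_\omega)$ are local coordinates. The function $\pd_\omega r_\omega$ is constant along the gradient lines of $r_\omega$. Hence $\varrho(\Phi_\omega(z)-\Phi_\omega(z'))$, with fibre variables $\varrho>0$ and $\omega$, is a nondegenerate phase function for the Lagrangian of $\theta_h$. By the equivalence of phase functions \cite{GS}, locally and modulo $O(h^\infty)$ in $C^\infty$,
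\[
k_h(z,z')=\int_{S_{x_0}N}\int_\R e^{i\varrho(\Phi_\omega(z)-\Phi_\omega(z'))/h}c(z,z',\varrho,\omega;h)\,d\varrho\,d\omega.
\]
Here $c$ is bounded in $C_c^\infty$, and $\varrho<0$ accounts for $\theta_h(z',z)$.

Expanding $c$ in a Fourier series in $(z,z')$ reduces the problem to a fixed $\omega$ and an amplitude $c_1(z)c_2(z')\varphi(\varrho)$. In the definition of $w$, the kernel $G$ acts as the advanced inverse of $L_0$, so we reverse time. Then $c_1\Box\chi=L_0\chi_1$, where
\[
\chi_1=c_1\chi+G\big(c_1\Box\chi-L_0(c_1\chi)\big),\qquad\|\chi_1\|_{H^1}\lesssim\|c_1\|_{C^2}\|\chi\|_{H^1}.
\]
Lemma~\ref{l:cgo}, applied to $\chi_1$, gives the required bound. The constants grow polynomially in the Fourier modes, so the series can be summed. The $O(h^\infty)$ remainder is expanded in the same way, and for it the bound on $\chi_1$ suffices.
\end{proof}

\section{Reduction to the light ray transform and the proof of uniqueness}\label{s:red}
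\subsection{Proof of Theorem~\ref{t1}}
Apply Propositions~\ref{p:go} and~\ref{lightray}(ii). The two formulas for $\psi$ show that $\supp\psi\subset\K$. Since $\psi$ is continuous on $\R\times M_1$, it vanishes on $\Sigma$. \qed

\subsection{Two trace estimates}
In this subsection $\Gamma$ and $\rho$ are given by \eqref{Gamma} and \eqref{rho}, and the coefficients are defined on $(0,T)\times N$.

\begin{lem}\label{l:pot}
Let $\A\in L^1L^\infty$ and $q,Q\in L^1L^p$. Then $W=S(\A,q)^{-1}S(\A,q+Q)-I$ satisfies
\[
h^{-1}\tr_h(\Gamma W)\to-\int Q\rho.
\]
For $K$ as in \eqref{rank}, we have $|\tr_hWK|\lesssim h\|K\|_2^{2/3}$ and $\|WK\|_2+\|KW\|_2\lesssim h^{3/4}$.
\end{lem}
\begin{proof}
Let $V$ and $V_Q$ correspond to the two pairs. Then
\[
V^{-1}(t)V_Q(t)-I=\int_0^tV^{-1}\wt B_QV_Q\,ds.
\]
The last two bounds follow from \eqref{classical} and \eqref{rank}, and they hold with any $t$ in place of $T$. Together with Lemma~\ref{l:soft}, they give $\sup_t\|V_Q\Gamma V^{-1}-\Gamma\|_2\to0$. Hence, by \eqref{rank},
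\[
\tr_h(\Gamma W)=\int_0^T\tr_h(\wt B_QV_Q\Gamma V^{-1})\,dt=\int_0^T\tr_h(\wt B_Q\Gamma)\,dt+o(h).
\]
Now use \eqref{born1}.
\end{proof}

\begin{prop}\label{p:gauge}
Let $\A\in L^2(L^\infty\cap H^\sigma)$ and $q\in L^1L^p$, and let $\chi$ be a gauge function. Then $W=S(\A,q)^{-1}S(\A+\bar d\chi,q)-I$ satisfies
\[
\|W\Gamma\|_2=O(h^{1/2}),\qquad\limsup_{h\to0}h^{-1}|\tr_h(\Gamma W)|\le C|\chi|_\sigma.
\]
The constant $C$ is uniform when $\A$ and $\bar d\chi$ stay bounded in $L^2(L^\infty\cap H^\sigma)$ and $q$ stays bounded in $L^1L^p$.
\end{prop}
\begin{proof}
For $0\le\theta\le1$, let $V_\theta$ and $S_\theta$ correspond to $(\A+\theta\bar d\chi,q)$, and put
\[
R_\theta=S_\theta^{-1}\pd_\theta S_\theta=\int_0^TV_\theta^{-1}\wt B_{\bar d\chi}V_\theta\,dt.
\]
Then
\[
W=\int_0^1S_0^{-1}S_\theta R_\theta\,d\theta
=\int_0^1R_\theta\,d\theta+\iint_{\theta'<\theta}R_{\theta'}S_{\theta'}^{-1}S_\theta R_\theta\,d\theta'\,d\theta.
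\]
So it suffices to prove that, for every $P$ and uniformly in $\theta$,
\begin{align}
\|R_\theta P\|_2+\|PR_\theta\|_2&\le Ch^{1/2}|\chi|_\sigma+o(h^{1/2}),\label{R1}\\
|\tr_h(\Gamma R_\theta)|&\le Ch|\chi|_\sigma+o(h).\label{R2}
\end{align}
The integral in Lemma~\ref{l:soft} is affine in $\theta$, so the $o$-terms below are uniform in $\theta$. We drop this index and write $\A$ for $\A+\theta\bar d\chi$.

For $C\in\Psi^0$ we have $[C,\chi]\Omega=[C\Omega,\chi]-C[\Omega,\chi]$. Hence \eqref{classical} gives
\begin{equation}\label{Bchi}
\|[B,\chi](t)\|_*\lesssim\|\A(t)\|_{L^\infty}\|\chi(t)\|_{W^{1,\infty}}+\|q(t)-1\|_{L^p}\|\chi\|_{L^\infty},
\end{equation}
and the right side is integrable in $t$.

\emph{Proof of \eqref{R1}.} By Proposition~\ref{p:comm}(ii) and an integration by parts,
\[
R=\frac12\int_0^TV^{-1}[\wt B,\wt\chi]V\,dt+\int_0^TV^{-1}\wt DV\,dt.
\]
The first term contributes $O(h^{3/4})$ to \eqref{R1}, by \eqref{rank} and \eqref{Bchi}. Choose $P_1$ with $P_1P=P$. Then $(1-P_1)VP=(1-P_1)[V,P]$ is $o(h^{1/2})$, by Proposition~\ref{p:comm}(i). So $RP=\int V^{-1}\wt DP_1VP\,dt+o(h^{1/2})$, and we apply \eqref{ibp} and Proposition~\ref{p:comm}(ii). The bound for $PR$ is obtained in the same way from $PV^{-1}(1-P_1)=[P,V^{-1}](1-P_1)$.

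\emph{Proof of \eqref{R2}.} Write
\[
Y=V\Gamma V^{-1}-\Gamma=Y_1+Y_2,\qquad Y_1(t)=\int_0^t[\wt B_\A,\Gamma]\,ds.
\]
Then $\tr_h(\Gamma R)=\int_0^T\tr_h\big(\wt B_{\bar d\chi}(\Gamma+Y_1+Y_2)\big)\,dt$. By \eqref{born1} and Proposition~\ref{p:born}, the terms with $\Gamma$ and $Y_1$ are at most $Ch|\chi|_\sigma$. We show that the term with $Y_2$ is $o(h)$. By Proposition~\ref{p:comm}(i), $\sup_t\|Y\|_2=o(h^{1/2})$. Using also \eqref{rank}, we have $Y_2(0)=0$ and
\begin{equation}\label{Y2}
Y_2'=[\wt B,Y]+[\wt B_{q-1},\Gamma],\qquad\int_0^T\|Y_2'\|_2\,dt=o(h^{1/2}).
\end{equation}

Split $\wt B_{\bar d\chi}=\frac12\wt\chi\,'+\wt D$ again. Integration by parts and cyclicity of the trace give
\[
\int_0^T\tr_h(\wt\chi\,'Y_2)\,dt=\int_0^T\tr_h\big([\wt B,\wt\chi]Y+\wt B_{q-1}[\wt\chi,\Gamma]\big)\,dt.
\]
The operators $Y$ and $[\wt\chi,\Gamma]$ are uniformly bounded and have rank $O(h^{-n})$. For each $t$ they tend to zero in $\|\cdot\|_2$; for $[\wt\chi,\Gamma]$ this follows from \eqref{hs} and density. By \eqref{rank}, \eqref{Bchi} and dominated convergence, the integral is $o(h)$.

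Finally, choose cutoffs with $P\Gamma=\Gamma P=\Gamma$ and $P_1P=P$, and put $P^\perp=1-P_1$. Decompose
\[
\wt D=\big(P_1\wt D+P^\perp\wt DP_1\big)+P^\perp\wt DP^\perp.
\]
The time primitive of the first part is $O(h^{1/2})$ in $\|\cdot\|_2$. By \eqref{Y2} and an integration by parts, this part contributes $o(h)$. For the second part, note that
\[
P^\perp Y_2P^\perp=P^\perp V\Gamma V^{-1}P^\perp=P^\perp[V,\Gamma]\,[P,V^{-1}]P^\perp.
\]
Its contribution is therefore at most a multiple of
$\int_0^T\|D\|\,\|[V,\Gamma]\|_2\,\|[P,V^{-1}]\|_2\,dt=o(h)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t2} and~\ref{t3}}
Fix $k\ge0$ and $f\in C_c^\infty(M_1^\circ)$. To $(x,\xi)\in T^*N\setminus0$ we associate the light ray $(t,\gamma(t))$, where $\gamma(t)$ is the base point of $\phi^{-t}(x,\xi)$. By \eqref{good}, there is a smooth cutoff $\eta$ on the space of these rays that equals one near the rays meeting $\K$, and is supported where $\gamma(0),\gamma(T)\notin M_1$. In \eqref{Gamma} we take
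\[
a(x,\xi)=\varphi(|\xi|)\,\eta(\gamma)\int_0^Tt^kf(\gamma(t))\,dt,
\]
where $\varphi\in C_c^\infty(0,\infty)$ and $2\int\varphi(\kappa)\kappa^{n-1}d\kappa=(2\pi)^n$. Geodesics do not return to $M_1$ within time $T$, so \eqref{rho} gives
\begin{equation}\label{rhoN}
\rho=\mathcal N(t^kf)\quad\text{near }\K.
\end{equation}

Suppose that $\Lambda_1=\Lambda_2$, and write $S_j=S(\A_j,q_j)$. The microsupports of $\Gamma$ and $U(T)\Gamma U(-T)$ lie over $N\setminus M_1$. Choose a test operator $\Gamma'$ with the same property and with $\Gamma\Gamma'=\Gamma+O(h^\infty)$. Multiplication of Cauchy data by a function in $C_c^\infty(M_1^\circ)$ that equals one near $M$ acts on $\mathbf u$ as a matrix $E$ of operators in $\Psi^0$. Both $E\Gamma$ and $\Gamma'U(-T)E$ are $O(h^\infty)$. Lemma~\ref{l:ext} says that
\[
(1-E)U(T)(S_1-S_2)(1-E)=0.
\]
Hence $\Gamma'(S_1-S_2)\Gamma=O(h^\infty)$, and consequently
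\begin{equation}\label{data}
\tr_h\big(\Gamma(S_2^{-1}S_1-I)\big)=\tr_h\big([\Gamma',S_2^{-1}](S_1-S_2)\Gamma\big)+O(h^\infty).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t2}]
Lemma~\ref{l:gauge} shows that \eqref{gauge} implies $\Lambda_1=\Lambda_2$. Conversely, assume $\Lambda_1=\Lambda_2$, and extend the function $\psi$ of Theorem~\ref{t1} by zero. Extension by zero preserves $H^\sigma$, so $\psi$ is a gauge function. The distribution
\[
Q=q_1-q_2-\G(\A_2,\psi)
\]
on $\R\times N$ is supported in $\K$. By mollification, choose $\psi_\ep\in C_c^\infty((0,T)\times N)$ such that $|\psi-\psi_\ep|_\sigma\to0$ and $\bar d\psi_\ep$ is bounded in $L^2L^\infty$. Then
\[
Q_\ep=q_1-q_2-\G(\A_2,\psi_\ep)\in L^1L^p,
\]
and $Q_\ep\to Q$ in the sense of distributions.

Put $\A_3=\A_2+\bar d\psi_\ep$ and $S_3=S(\A_3,q_1)$. Conjugation by $e^{\psi_\ep/2}$ shows that $S_2=S(\A_3,q_1-Q_\ep)$. So Lemma~\ref{l:pot} applies to $W=S_2^{-1}S_3-I$. Proposition~\ref{p:gauge}, with $\chi=\psi-\psi_\ep$, applies to $W'=S_3^{-1}S_1-I$. We have
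\[
S_2^{-1}S_1-I=W+W'+WW'.
\]
In particular, $\|(S_1-S_2)\Gamma\|_2=O(h^{1/2})$. By Proposition~\ref{p:comm}(i), the right side of \eqref{data} is then $o(h)$. Also $|\tr_h(\Gamma WW')|\le\|PW\|_2\|W'\Gamma\|_2=o(h)$, where $\Gamma P=\Gamma$. Dividing \eqref{data} by $h$ and letting $h\to0$ gives
\[
|\langle Q_\ep,\rho\rangle|\le C|\psi-\psi_\ep|_\sigma,
\]
with $C$ independent of $\ep$. Therefore $\langle Q,\rho\rangle=0$.

As $k$ and $f$ are arbitrary, \eqref{rhoN} and Proposition~\ref{lightray}(i) give $Q=0$ on $\R\times N$. This proves \eqref{gauge}. It also shows that $\Box\psi\in L^1L^p$ holds across $\Sigma$, which is \eqref{green} with $\pd_\nu\psi=0$.

If moreover $q_1=q_2$, then $\G(\A_2,\psi)=0$. This means that $u=e^{-\psi/2}-1$ solves $L_{\A_2,0}u=0$ with zero initial and Dirichlet data. Since $\Box u\in L^1L^2$, we have $u\in\mathscr X$, and so $u=0$. Thus $\bar d\psi=0$.
\end{proof}

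\begin{proof}[Proof of Theorem~\ref{t3}]
Theorem~\ref{t1} gives $\A_1-\A_2=\bar d\psi$. Now $\psi\in C^1(\overline\M)$ and $\Box\psi\in L^1L^p$ on $\M$, so \eqref{green} holds with $\pd_\nu\psi=(\A_1-\A_2)\nu$. Replace $(\A_2,q_2)$ by $(\A_1,q_2+\G(\A_2,\psi))$. By Lemma~\ref{l:gauge}, we then have $\A_1=\A_2$ and $\Lambda_1=\Lambda_2$, and $Q=q_1-q_2\in L^1L^p$ is supported in $\K$.

Lemma~\ref{l:pot} applies to $W=S_2^{-1}S_1-I$. The trace on the right of \eqref{data} is $\tr_h(WK)$ with $K=\Gamma[\Gamma',S_2^{-1}]S_2$. By Lemma~\ref{l:soft}, $\|K\|_2\to0$, so this trace is $o(h)$. Hence $\int Q\rho=0$. By \eqref{rhoN} and Proposition~\ref{lightray}(i), $Q=0$.
\end{proof}

\section{Inversion of the light ray transform}\label{s:inv}
We use the following facts about the geodesic ray transform $\mathcal I$ on a simple manifold \cite{SU}. It is injective on $L^2$ functions. An $L^2$ one-form in its kernel is the differential of a function in $H^1_0$. On functions, $\mathcal I^*\mathcal I$ is an elliptic pseudodifferential operator in the interior.

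\subsection{Scalar distributions}
We prove Proposition~\ref{lightray}(i). Put $Q_k=\int t^kQ\,dt$ and suppose that $Q_j=0$ for all $j<k$. The function $\mathcal N(t^kf)$ is a polynomial in $t$ with leading term $t^k\mathcal I^*\mathcal If$. The hypothesis therefore gives $\mathcal I^*\mathcal IQ_k=0$ in $M_1^\circ$. By ellipticity $Q_k$ is smooth, so $\mathcal IQ_k=0$ and $Q_k=0$. Thus all moments of $Q$ in time vanish. Since $Q$ has compact support, $Q=0$. \qed

\subsection{Removing the integer ambiguity}
We show that $\LL\A=0$ under the hypotheses of Proposition~\ref{lightray}(ii). If $\A$ is continuous on $\M$, then $\LL\A$ is continuous and compactly supported in $s$, and the claim is immediate. Otherwise $\A\in L^1(L^\infty\cap H^\sigma)$.

Put $\mathcal I_\omega f=\int e^{i\omega r}f(\gamma(r))\,dr$. We claim that, for $f$ supported in $M$,
\begin{equation}\label{atten}
\|\mathcal I_\omega f\|_{L^2}^2\lesssim\langle\omega\rangle^{-1}\|f\|^2_{H^\sigma},\qquad\omega\in\R,
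\end{equation}
where the geodesics of $M_1$ carry the Liouville measure. We may assume that the support of $f$ has small diameter. Geodesics are minimizing, so Santal\'o's formula gives
\[
\|\mathcal I_\omega f\|_{L^2}^2=\int_{SM_1}\int\vartheta(r)e^{i\omega r}f(\gamma(r;x,v))\overline{f(x)}\,dr\,dv\,dx,
\]
where $\vartheta\in C_c^\infty(-s_0,s_0)$ is even and equals one near zero. The kernel of this form is a fixed smooth multiple of $K_m$, with
\[
m(\xi)=\int_{S^{n-1}}\hat\vartheta(\omega+v\cdot\xi)\,dv.
\]
For $|\xi|\le|\omega|/2$ this is $O(\langle\omega\rangle^{-1})$. For all $\xi$ it is $O(\langle\xi\rangle^{2\sigma-1})$, because a slab of width $\delta$ meets $S^{n-1}$ in a set of measure $O(\delta^{1-2\sigma})$. So $|m|\lesssim\langle\omega\rangle^{-1}\langle\xi\rangle^{2\sigma}$, and Lemma~\ref{l:radial} gives \eqref{atten}.

The estimate persists if a smooth weight depending on $(\gamma(r),\dot\gamma(r))$ is inserted in $\mathcal I_\omega$. Indeed, such a weight is a superposition of exponentials $e^{i\omega'r}$ whose coefficients decay rapidly in $\omega'$, uniformly in $\gamma$.

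Let $\A^\flat$ equal $\A$ at the times when $\|\A(t)\|_{L^\infty\cap H^\sigma}\le R$, and zero at all other times. For large $R$ we have $|\LL\A-\LL\A^\flat|\le1$. Also $\A^\flat\in L^2H^\sigma$. For any one-form $b\,dt+A$, the Fourier transform of its light ray transform in $s$ is
\begin{equation}\label{slice}
\int e^{i\omega r}\big(\hat b(\omega,\gamma(r))+\hat A(\omega,\gamma(r))\dot\gamma(r)\big)\,dr.
\end{equation}
By \eqref{atten}, it follows that $\LL\A^\flat(\cdot,y,v)\in H^{1/2}(\R)$ for almost every $(y,v)$.

We conclude as in the proof that integer valued $H^{1/2}$ functions are constant, compare \cite{BBM}. For almost every $(y,v)$, the function $\mathfrak n=\LL\A(\cdot,y,v)/(4\pi i)$ is integer valued. Its increments are bounded by those of $\LL\A^\flat$, since $4\pi j-2\ge j$ for $j\ge1$. Therefore, as $\delta\to0$,
\[
\|\mathfrak n(\cdot+\delta)-\mathfrak n\|_{L^1(\R)}\le\|\LL\A^\flat(\cdot+\delta)-\LL\A^\flat\|^2_{L^2(\R)}=o(\delta).
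\]
So $\mathfrak n'=0$. As $\mathfrak n$ has compact support, it vanishes.

\subsection{One-forms}
We complete the proof of Proposition~\ref{lightray}(ii). The pair $(\hat b,\hat A)$ is an entire function of $\omega$ with values in $L^2(M)$, and \eqref{slice} vanishes for all $\omega$. It also vanishes for every pair $(i\omega\phi,d\phi)$ with $\phi\in H_0^1(M)$. Suppose that $\psi_0,\dots,\psi_{k-1}\in H_0^1(M)$ have been found with
\[
(\hat b,\hat A)-\sum_{j<k}\omega^j(i\omega\psi_j,d\psi_j)=\omega^k(b_k,A_k)+O(\omega^{k+1}).
\]
Then $\mathcal Ib_k+\mathcal IA_k=0$. Reversing the geodesics shows that both terms vanish. So $b_k=0$ and $A_k=d\psi_k$ with $\psi_k\in H_0^1(M)$, and the induction continues.

It follows that the entire distribution valued function $i\omega\hat A-d\hat b$ on $M_1^\circ$ vanishes to infinite order at $\omega=0$. Thus $\pd_tA=db$, and $\psi=\int_{-\infty}^tb\,dt'$ satisfies $\bar d\psi=\A$. For large $t$, the function $\psi$ is constant and vanishes outside $M$, so it is zero. This gives the second formula for $\psi$. Finally, $t\mapsto\psi(t)$ is continuous with values in $L^\infty(M_1)$, and $\psi(t)$ is Lipschitz for almost every $t$. Hence $\psi$ is continuous. \qed

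\end{document}
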